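\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Singular projection with a moving centre:\\ the optimal range in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a retraction of $\R^\nu$ onto a compact manifold $\N$, with a singular set of codimension $\ell$. The method of singular projection turns a $W^{s,p}$ map $u$ into the $\N$-valued map $P\circ(u-a)$, for a well-chosen constant $a$. Detaille showed that, when $0<s<1$, it breaks down at $p=\ell$ instead of the expected $sp=\ell$. We prove that the whole range $sp<\ell$ is recovered once $a$ is allowed to be a uniformly small $W^{s,p}$ map.

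It follows that, for all $s>0$ and $p\ge1$, every bounded $W^{s,p}$ map on an $m$-dimensional domain can be made $\N$-valued, without being changed where it already is, if and only if $\pi_j(\N)$ is trivial for $1\le j\le\min\{m,sp\}-1$. This gives the extension of traces for $\lfloor sp\rfloor$-connected targets in the open case $s<1-1/p$.

We also find, for every target and every dimension, the exact range in which a constant $a$ suffices when $0<s<1$. Outside this range, a single map defeats all projections by composition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M$ be a compact connected Riemannian manifold of dimension $m\ge1$, possibly with boundary, and let $\N\subset\R^\nu$ be a compact connected submanifold of positive dimension without boundary. For $s>0$ and $1\le p<\infty$, the space $W^{s,p}(\M;\N)$ consists of the maps in $W^{s,p}(\M;\R^\nu)$ with values in $\N$ almost everywhere. When $0<s<1$, we write
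\[
G_u(x)=\Bigl(\int_\M\frac{|u(x)-u(y)|^p}{d(x,y)^{m+sp}}\,dy\Bigr)^{1/p},
\qquad
\E(u)=|u|_{W^{s,p}(\M)}^p=\int_\M G_u^p .
\]

Linear operations, such as extending a trace or gluing with a cutoff, produce maps that satisfy the constraint on part of the domain only. One then needs to restore the constraint elsewhere, at a controlled cost. For $\N=\bS^{\ell-1}$, Hardt and Lin~\cite{HL} do so by considering $(u-a)/|u-a|$ and averaging over the centre $a$, following Federer and Fleming~\cite{FF}. This works in $W^{1,p}$ for $p<\ell$, because $|a|^{-p}$ is then locally integrable in $\R^\ell$. For other targets, we use the terminology of~\cite{D}.

\begin{definition}
Let $2\le\ell\le\nu$. An \emph{$\ell$-singular projection} is a smooth map $P\colon\R^\nu\setminus\Sigma\to\N$, equal to the identity on $\N$, where $\Sigma\subset\R^\nu\setminus\N$ is a finite union of closedly embedded submanifolds of codimension $\ell$, and $|D^jP|\le C_j\dist(\cdot,\Sigma)^{-j}$ for all $j\ge1$.
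\end{definition}

For $s\ge1$, Detaille~\cite[Theorem~1.2]{D} proved that $P\circ(u-a)\in W^{s,p}$ for almost every $a$ whenever $u\in W^{s,p}\cap L^\infty$ and $sp<\ell$. For $0<s<1$, the same holds if $p<\ell$; see Vincent~\cite[Theorem~2.11]{V}. The condition $sp<\ell$ is enough for mollifications of an $\N$-valued map~\cite{D2}, but not for general maps: if $sp<\ell\le p$, there is a bounded $u\in W^{s,p}(\mathbb B^\ell;\R^\ell)$ with $(u-a)/|u-a|\notin W^{s,p}$ for every $a\in\mathbb B^\ell$~\cite[Theorem~1.3]{D}.

Our first result removes the threshold $p<\ell$ by letting the centre depend on the point of the domain.

\begin{theorem}\label{thm:centre}
Let $P\colon\R^\nu\setminus\Sigma\to\N$ be an $\ell$-singular projection. Let $0<s<1$, and assume that $sp<\ell$ or $m<\ell$. For every $\alpha>0$ and every bounded $u\in W^{s,p}(\M;\R^\nu)$, there exists $a\in W^{s,p}(\M;\R^\nu)$, vanishing outside $A=\{\dist(u,\Sigma)<\alpha\}$, such that
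\[
|a|\le\alpha,\qquad \dist(u-a,\Sigma)\ge c,\qquad \E(a)\le C\int_AG_u^p .
\]
In particular,
\[
\E\bigl(P\circ(u-a)\bigr)\le C\,\E(u).
\]
The constants $c,C>0$ depend on $s$, $p$, $\M$, $P$, $\alpha$, and a bound on $\|u\|_{L^\infty}$.
\end{theorem}

When $\pi_{\ell-1}(\N)$ is nontrivial, no construction of any kind has a larger range. This is part of our second result, which covers the whole scale of Sobolev spaces.

\begin{theorem}\label{thm:iff}
Let $0<s<\infty$ and $1\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded $u\in W^{s,p}(\M;\R^\nu)$, there exists $v\in W^{s,p}(\M;\N)$ such that $v=u$ almost everywhere on $\{u\in\N\}$.
\item[(ii)] The group $\pi_j(\N)$ is trivial for every integer $1\le j\le\min\{m,sp\}-1$.
\end{enumerate}
If these conditions hold and $0<s<1$, then $u$ need not be bounded, and $v$ can be chosen so that
\begin{equation}\label{eq:main}
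|v-u|\le C\dist(u,\N),\qquad \E(v-u)\le C\int_{\{u\notin\N\}}G_u^p,
\end{equation}
where $C$ depends only on $s$, $p$, $\M$, and $\N$.
\end{theorem}

The new content is the sufficiency of (ii) for $s<1$, together with~\eqref{eq:main}. The sufficiency for $s\ge1$ follows readily from~\cite{D}, and the necessity is a classical topological obstruction.

Here is the idea of the proof for the sphere. Up to a bounded error, we describe $u$ by one \emph{real-valued} function $F\in W^{s,p}$ and a sequence of maps $w_j$ that are Lipschitz at a controlled scale, with $u$ close to $w_j$ where $F$ is close to $3j$. Since $w_j$ is locally Lipschitz, projecting it costs $|w_j-a|^{-sp}$, and not $|w_j-a|^{-p}$. We then travel on the sphere at bounded speed from the projection of $w_{j-1}$ to that of $w_j$, using $F$ as a clock. The path is singular when $a$ lies on the segment $[w_{j-1},w_j]$, so that this alone would only give $sp<\ell-1$. We gain the last unit by advancing the clock to the end of the path near this singular set.

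The separation into a rough scalar part and a more regular part is in the spirit of Mironescu's factorization of circle-valued maps~\cite{M}; see also~\cite{BMbook}, and~\cite{VSlift} for liftings to noncompact coverings. Those results concern maps that already satisfy the constraint, and we do not use them.

Our third result determines when it is necessary to go beyond composition with a fixed map. We fix $\iota>0$ such that the nearest point projection $\Pi$ onto $\N$ is well defined and continuous on the closed $2\iota$-neighbourhood of $\N$.

\begin{theorem}\label{thm:comp}
Let $0<s<1$, and let $\ell\ge2$ be the smallest integer such that $\pi_{\ell-1}(\N)$ is nontrivial.
\begin{enumerate}
\item[(a)] Assume that $p<\ell$, or that $m<sp$ and $m\le s\ell$. Then, for every $\ell$-singular projection $P$ and every bounded $u\in W^{s,p}(\M;\R^\nu)$, we have $P\circ(u-a)\in W^{s,p}$ for almost every $a\in\R^\nu$.
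\item[(b)] In all other cases, there exists a bounded $u\in W^{s,p}(\M;\R^\nu)$ such that $Q\circ u\notin W^{s,p}$ for \emph{every} map $Q\colon\R^\nu\to\N$ satisfying $|Q(y)-y|\le\iota$ on $\N$. Given a singular projection $P$ and $\alpha>0$, one may also require that $P\circ(u-a)\notin W^{s,p}$ for every constant $|a|\le\alpha$.
\end{enumerate}
\end{theorem}

The counterexample of~\cite{D} is the case where $m=\ell$, $\N=\bS^{\ell-1}$, and $P(y)=y/|y|$. Part~(b) confirms the expectation, expressed at the end of~\cite[Section~4]{D}, that another choice of projection cannot help; it requires no regularity of $Q$. The theorem also reveals a second threshold, $m=s\ell$.

We close with two applications of Theorem~\ref{thm:iff}.

\paragraph{Extension of traces.}
For $\lfloor sp\rfloor$-connected targets, maps in $W^{s,p}(\partial\M;\N)$ were known to extend to $W^{s+1/p,p}(\M;\N)$ when $s=1-1/p$~\cite{HL}, and when $s>1-1/p$ is not an integer~\cite[Theorem~3.2]{D}. The remaining range is left open in~\cite{D}; see the discussion after Open problem~1.4 there.

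\begin{corollary}\label{cor:trace}
Let $m\ge2$ and $0<s<1-1/p$, and assume that $\N$ is $\lfloor sp\rfloor$-connected. Every $u\in W^{s,p}(\partial\M;\N)$ is the trace of a map $v\in W^{s+1/p,p}(\M;\N)$ with $|v|_{W^{s+1/p,p}(\M)}\le C\|u\|_{W^{s,p}(\partial\M)}$.
\end{corollary}

For $s=1-1/p$, Van Schaftingen~\cite{VS} also treats targets whose lower homotopy groups are finite but nontrivial. We do not address that case; by Theorem~\ref{thm:iff}, it cannot be reached by projecting arbitrary maps.

\paragraph{Competitors for harmonic maps.}
The estimate~\eqref{eq:main} also holds on $\R^m$, as we explain at the end of Section~\ref{sec:general}. Hence the extension theorem~\cite[Theorem~2.11]{V}, which supplies the competitors in the proof of the Caccioppoli inequality for minimizing $W^{s,p}$-harmonic maps, holds for connected targets that are $(\lfloor sp\rfloor-1)$-connected instead of $(\lfloor p\rfloor-1)$-connected. The constant then depends also on $s$ and $m$.

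\section{Singular projections and fractional energies}\label{sec:tools}

We gather here some standard tools. An $\ell$-singular projection exists if and only if $\N$ is $(\ell-2)$-connected~\cite[Proposition~2.1]{D}. For every $R>0$, its singular set satisfies
\begin{equation}\label{eq:tube}
\bigl|\{y\in\R^\nu:|y|\le R,\ \dist(y,\Sigma)\le\eta\}\bigr|\le C_R\,\eta^\ell .
\end{equation}

All our negative results come from the following obstruction, which goes back to~\cite{SU,BN}. Assume that $\pi_{k-1}(\N)$ is nontrivial for some $k\ge2$. Let $f_0\colon\bS^{k-1}\to\N$ be smooth and not homotopic to a constant, let $z_0$ be the centre of $(0,1)^k$, and fix a smooth map $f\colon\R^k\to\R^\nu$ such that
\begin{equation}\label{eq:f}
f(z)=f_0\Bigl(\frac{z-z_0}{|z-z_0|}\Bigr)\qquad\text{for }|z-z_0|\ge\tfrac14 .
\end{equation}
This map is bounded and Lipschitz.

\begin{lemma}\label{lem:vmo}
If $0<s\le1$ and $sp\ge k$, no map $q\in W^{s,p}((0,1)^k;\N)$ satisfies $|q-f|\le\iota$ almost everywhere on $\{|z-z_0|>1/4\}$.
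\end{lemma}

\begin{proof}
Let $q_\varepsilon(z)$ be the mean of such a map $q$ on $B_\varepsilon(z)$. By the Poincar\'e inequality, $\dist(q_\varepsilon(z),\N)^p\lesssim\varepsilon^{sp-k}|q|^p_{W^{s,p}(B_\varepsilon(z))}$, which tends to $0$ uniformly for $|z-z_0|\le1/3$. Thus $\Pi\circ q_\varepsilon$ is continuous on this ball for small $\varepsilon$. On its boundary we have $|q_\varepsilon-f|\le2\iota$, so that $\Pi\circ q_\varepsilon$ is homotopic to $f$ there. This contradicts the choice of $f_0$.
\end{proof}

From now on, $0<s<1$ unless stated otherwise. We normalize $\diam\M=1$. Balls in $\M$ satisfy $|B_t(x)|\simeq t^m$ for bounded $t$. Splitting the integral at $d(x,y)=1/\Lambda$ gives
\begin{equation}\label{eq:lip}
\int_\M\frac{\min\{1,\Lambda d(x,y)\}^p}{d(x,y)^{m+sp}}\,dy\lesssim\Lambda^{sp}\qquad\text{for every }\Lambda\ge0 .
\end{equation}
If the sets $\{u_i\ne0\}$ are pairwise disjoint, then each pair $(x,y)$ sees at most two of the maps $u_i$, whence
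\begin{equation}\label{eq:sum}
\E\Bigl(\sum_iu_i\Bigr)\le2^{p-1}\sum_i\E(u_i).
\end{equation}
We write $\E(u,B)$ for the Gagliardo energy computed on $B\times B$.

Finally, we recall the extension by averaging. Fix a smooth $\varphi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $u\in W^{s,p}$ with $|u|\le R$, and for $0<t\le1$, let
\[
U(x,t)=\int_\M k_t(x,y)u(y)\,dy,\qquad k_t(x,y)=\frac{\varphi(d(x,y)/t)}{\int_\M\varphi(d(x,z)/t)\,dz}.
\]
Then $|U|\le R$, the map $U(\cdot,1)$ is constant, and $U(x,t)\to u(x)$ as $t\to0$ for almost every $x$. The kernels $k_t$ and $t\partial_tk_t$ vanish for $d(x,y)\ge2t$, are bounded by $Ct^{-m}$, and are $Ct^{-m-1}$-Lipschitz in $x$. Hence, for some $K\ge1$ depending only on $\M$ and $R$,
\begin{equation}\label{eq:U}
t|\partial_tU(x,t)|\le K,\qquad
|U(x,t)-U(y,t)|+t|\partial_tU(x,t)-\partial_tU(y,t)|\le K\frac{d(x,y)}t .
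\end{equation}
Let
\[
g(x,t)^p=t^{-2m}\int_{B_{3t}(x)}\int_{B_{3t}(x)}|u(y)-u(z)|^p\,dy\,dz .
\]
Since $\partial_tk_t(x,\cdot)$ has integral zero, we also have
\begin{equation}\label{eq:Ug}
t|\partial_tU(x,t)|\lesssim g(x,t),\qquad
t|\partial_tU(x,t)-\partial_tU(y,t)|\lesssim\frac{d(x,y)}t\,g(x,t)\quad\text{if }d(x,y)\le t,
\end{equation}
and Tonelli's theorem gives
\begin{equation}\label{eq:g}
\int_0^1\int_\M g(x,t)^p\,dx\,\frac{dt}{t^{1+sp}}\lesssim\E(u).
\end{equation}
If $r\colon\M\to[0,1]$ is $K$-Lipschitz, then
\begin{equation}\label{eq:graph}
|U(x,r(x))-U(y,r(y))|\lesssim\frac{d(x,y)}{r(x)}\qquad\text{whenever }r(x),r(y)>0 .
\end{equation}
Indeed, if $d(x,y)\le r(x)/(2K)$, then $r(y)\ge r(x)/2$ and we use~\eqref{eq:U}. Otherwise, we use $|U|\le R$.

\section{The case of the sphere}\label{sec:sphere}

This section contains the core of the paper, which is the following statement.

\begin{proposition}\label{prop:sphere}
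Let $\ell\ge2$, $0<s<1$, and $sp<\ell$. For every $u\in W^{s,p}(\M;\R^\ell)$, there exists $v\in W^{s,p}(\M;\bS^{\ell-1})$ such that $v=u/|u|$ on $\{|u|\ge1\}$ and $\E(v)\le C\E(u)$, where $C$ depends only on $s$, $p$, $\ell$, and $\M$.
\end{proposition}

The proof uses two lemmas. The first is the decomposition described in the introduction. In it, $r_j$ is the scale at which $w_j$ is Lipschitz, and $\rho_j$ is the scale at which we can afford to advance the clock.

\begin{lemma}\label{lem:dec}
Let $\max\{0,sp-1\}<\beta<sp$, and let $u\in W^{s,p}(\M;\R^\ell)$ satisfy $|u|\le R$. There exist a function $F\ge0$ in $W^{s,p}(\M)$, functions $1=r_0\ge r_1\ge r_2\ge\dots\ge0$, functions $0\le\rho_j\le r_j$ for $j\ge1$, and maps $w_j\colon O_j\to\R^\ell$ for $j\ge0$, where
\[
O_j=\{r_j>0\},\qquad\Omega_j=\{\rho_j>0\},
\]
with the following properties.
\begin{enumerate}
\item[(i)] For $j\ge1$, the functions $r_j$ and $\rho_j$ are $L$-Lipschitz, and
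\[
\{F>3j+1\}\subset\Omega_j\subset O_j\subset\{F\ge3j-1\}.
\]
\item[(ii)] The map $w_0$ is constant. For $j\ge0$, we have $|w_j|\le R$, $|u-w_j|\le F-3j+1$ almost everywhere on $O_j$, and
\[
|w_j(x)-w_j(y)|\le L\,d(x,y)/r_j(x)\qquad\text{for }x,y\in O_j .
\]
\item[(iii)] $\displaystyle\E(F)+\sum_{j\ge1}\int_{\Omega_j}\rho_j^{\beta-sp}r_j^{-\beta}\le C\E(u)$.
\end{enumerate}
The constants $L\ge1$ and $C$ depend only on $s$, $p$, $\beta$, $R$, and $\M$.
\end{lemma}

The second lemma provides paths of bounded speed on the sphere.

\begin{lemma}\label{lem:path}
For $y,z\in\R^\ell$ with $0\notin[y,z]$ and $\tau\in[0,1]$, one can define $\Gamma(y,z,\tau)\in\bS^{\ell-1}$, a linear combination of $y$ and $z$ with nonnegative coefficients, so that $\Gamma(y,z,0)=y/|y|$, $\Gamma(y,z,1)=z/|z|$, and
\[
|\Gamma(y,z,\tau)-\Gamma(y',z',\tau')|\lesssim|\tau-\tau'|+\frac{|y-y'|+|z-z'|}{\dist(0,[y,z])}.
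\]
\end{lemma}

We first show how the lemmas imply the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Replacing $u$ by $11u/\max\{1,|u|\}$, we may assume that $|u|\le11$ and look for a map equal to $u/11$ on $\{|u|=11\}$. Since $\ell\ge2$ and $sp<\ell$, we can choose $\beta$ with
\[
\max\{0,sp-1\}<\beta<\min\{sp,\ell-1\}.
\]
We apply Lemma~\ref{lem:dec} with $R=11$. By (i), we have $O_{j+1}\subset\{F\ge3j+2\}\subset\Omega_j$, and $\bigcap_j\Omega_j$ is a null set.

\emph{Step 1: Construction.}
Let $a$ be a point of the unit ball $\mathbb B^\ell$. For $j\ge1$, define on $O_j$
\[
\delta_j=r_j\dist(a,[w_{j-1},w_j]),\qquad\sigma_j=\max\{\rho_j,\delta_j\}.
\]
The distance in this formula is at most $12$, and by (ii) it varies by at most $Ld(x,y)/r_j(x)$ between $x$ and $y$. Hence $\sigma_j\le12r_j$, and $\rho_j$, $\delta_j$, $\sigma_j$ are $L'$-Lipschitz on $O_j$, with $L'=13L$.

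Segments are null sets in $\R^\ell$. By Tonelli's theorem, for almost every $a$, we have $a\ne w_0$ and $\delta_j>0$ almost everywhere on $O_j$ for all $j$. We only consider such $a$, and discard the exceptional null subset of $\M$. The clock is the function
\[
\tau_j=\max\Bigl\{\frac{\rho_j}{\sigma_j},\ \min\{1,(F-3j-1)_+\}\Bigr\}\qquad\text{on }O_j .
\]
It takes values in $[0,1]$, vanishes on $O_j\setminus\Omega_j$, and equals $1$ wherever $F\ge3j+2$ or $\delta_j\le\rho_j$. We set $v_a=(w_0-a)/|w_0-a|$ outside $\Omega_1$, and
\begin{equation}\label{eq:v}
v_a=\Gamma(w_{j-1}-a,\,w_j-a,\,\tau_j)
\end{equation}
on $\Omega_j\setminus\Omega_{j+1}$. Formula~\eqref{eq:v} then holds on all of $O_j\setminus\Omega_{j+1}$. Indeed, on $O_j\setminus\Omega_j$ we have $\tau_j=0$, and $\tau_{j-1}=1$ if $j\ge2$, so that both sides equal $(w_{j-1}-a)/|w_{j-1}-a|$.

\emph{Step 2: A pointwise estimate.}
Let $\Lambda_a=0$ outside $\Omega_1$, and
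\[
\Lambda_a=\frac1{\sigma_j}+\frac1{r_j|w_j-a|}\qquad\text{on }\Omega_j\setminus\Omega_{j+1}.
\]
We claim that, with $d=d(x,y)$,
\begin{equation}\label{eq:pt}
|v_a(x)-v_a(y)|\lesssim|F(x)-F(y)|+\min\{1,\Lambda_a(x)d\}+\min\{1,\Lambda_a(y)d\}.
\end{equation}
This is clear if $x,y\notin\Omega_1$. By symmetry, we may assume that $x\in\Omega_j\setminus\Omega_{j+1}$ and $y\notin\Omega_{j+1}$ for some $j\ge1$. Since $|v_a|=1$, we may also assume that $d\le\sigma_j(x)/(4L')$. Then $r_j(y)\ge r_j(x)-Ld>0$, so that~\eqref{eq:v} holds at both points. We distinguish two cases.

If $\delta_j(x)\le\rho_j(x)/2$, then $\sigma_j(x)=\rho_j(x)$ and $\delta_j(y)\le\frac34\rho_j(x)\le\rho_j(y)$. Thus $\tau_j(x)=\tau_j(y)=1$, and
\[
|v_a(x)-v_a(y)|\le\frac{2|w_j(x)-w_j(y)|}{|w_j(x)-a|}\le2L\Lambda_a(x)d .
\]

If $\delta_j(x)>\rho_j(x)/2$, then $\sigma_j(x)\le2\delta_j(x)$. Using $\rho_j(y)\le\sigma_j(y)$, we find
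\[
|\tau_j(x)-\tau_j(y)|\le|F(x)-F(y)|+\frac{2L'd}{\sigma_j(x)}.
\]
Lemma~\ref{lem:path}, property (ii), and $r_{j-1}\ge r_j$ now give
\[
|v_a(x)-v_a(y)|\lesssim|\tau_j(x)-\tau_j(y)|+\frac d{\delta_j(x)}\lesssim|F(x)-F(y)|+\Lambda_a(x)d .
\]
As $|v_a|=1$, this proves~\eqref{eq:pt}.

\emph{Step 3: Averaging.}
By~\eqref{eq:pt} and~\eqref{eq:lip}, we have $\E(v_a)\lesssim\E(F)+\int_\M\Lambda_a^{sp}$. On $\Omega_j\setminus\Omega_{j+1}$, the inequalities $\sigma_j^{-sp}\le\rho_j^{\beta-sp}\delta_j^{-\beta}$ and $\rho_j\le r_j$ yield
\[
\Lambda_a^{sp}\lesssim\rho_j^{\beta-sp}r_j^{-\beta}\Bigl(\dist(a,[w_{j-1},w_j])^{-\beta}+|w_j-a|^{-sp}\Bigr).
\]
Since $\beta<\ell-1$ and $sp<\ell$, the integral of the last factor over $a\in\mathbb B^\ell$ is bounded by a constant. The objects $\rho_j$, $r_j$, and $w_j$ do not depend on $a$. By (iii), we can therefore fix $a$ such that $\E(v_a)\lesssim\E(u)$.

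\emph{Step 4: Correction.}
On $\Omega_j\setminus\Omega_{j+1}$ we have $F\le3j+4$. By (ii), both $w_{j-1}-a$ and $w_j-a$ lie within distance $9$ of $u$ there. The same is true of $w_0-a$ outside $\Omega_1$. Hence $v_a\cdot u\ge0$ wherever $|u|\ge10$. With $\chi=(|u|-10)_+$, the map
\[
\tilde v=(1-\chi)v_a+\chi u/11
\]
thus satisfies $|\tilde v|\ge1/2$ and $\E(\tilde v)\lesssim\E(v_a)+\E(u)$. We take $v=\tilde v/|\tilde v|$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
Let $U$, $g$, and $K$ be as in Section~\ref{sec:tools}.

\emph{Step 1: The function $F$.}
We use the length of the path $t\mapsto U(x,t)$:
\[
F(x,t)=\int_t^1|\partial_tU(x,t')|\,dt',\qquad F(x)=F(x,0).
\]
By~\eqref{eq:U},
\begin{equation}\label{eq:F}
|F(x,t)-F(y,t)|\le K\,d(x,y)/t,\qquad|F(x,t)-F(x,t')|\le K|\log(t/t')| .
\end{equation}
By~\eqref{eq:Ug}, \eqref{eq:g}, and H\"older's inequality, $F\in L^p(\M)$. For almost every $x$ and all $t$, we have
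\begin{equation}\label{eq:close}
|u(x)-U(x,t)|\le F(x)-F(x,t).
\end{equation}
With $d=d(x,y)$, estimate~\eqref{eq:Ug} gives
\[
|F(x)-F(y)|\lesssim\int_0^1\min\{1,d/t\}\bigl(g(x,t)+g(y,t)\bigr)\frac{dt}t .
\]
Fix $0<\eta<\min\{sp,p-sp\}$, and let $\psi(h)=h^{p-\eta}$ for $h\le1$ and $\psi(h)=h^\eta$ for $h\ge1$. Since $\min\{1,h\}^p=\psi(h)\min\{h,1/h\}^\eta$, H\"older's inequality yields
\[
|F(x)-F(y)|^p\lesssim\int_0^1\psi(d/t)\bigl(g(x,t)^p+g(y,t)^p\bigr)\frac{dt}t .
\]
As $\eta<sp<p-\eta$, we have $\int_\M\psi(d/t)d^{-m-sp}\,dy\lesssim t^{-sp}$. Thus $\E(F)\lesssim\E(u)$ by~\eqref{eq:g}.

\emph{Step 2: The functions $r_j$ and the maps $w_j$.}
For $j\ge0$, let
\[
r_j(x)=\sup\bigl\{(t-Kd(x,y))_+:\ y\in\M,\ 0<t\le1,\ F(y,t)\ge3j\bigr\},
\]
with $\sup\emptyset=0$. These functions are $K$-Lipschitz and nonincreasing in $j$, and $r_0=1$. If $F(y,t)\ge3j$ and $t'=t-Kd(x,y)>0$, then $F(x,t')\ge F(x,t)\ge3j-1$ by~\eqref{eq:F}. By continuity,
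\[
F(x,r_j(x))\ge3j-1\qquad\text{for every }x\in O_j .
\]
In particular, $O_j\subset\{F\ge3j-1\}$. We set $w_j(x)=U(x,r_j(x))$. Property (ii) follows from~\eqref{eq:close} and~\eqref{eq:graph}.

\emph{Step 3: The functions $\rho_j$.}
Let $j\ge1$ and $\gamma=\beta/p$. If $F(y)>3j+1$, then the interval $I=\{t:3j\le F(y,t)\le3j+1\}$ is contained in $(0,r_j(y)]$, and
\[
\int_I|\partial_tU(y,t)|\,dt=1=\int_0^{r_j(y)}\gamma\Bigl(\frac t{r_j(y)}\Bigr)^\gamma\frac{dt}t .
\]
Hence some $t=t(y)\in I$ satisfies $t|\partial_tU(y,t)|\ge\gamma(t/r_j(y))^\gamma$. By~\eqref{eq:Ug}, for this $t$,
\begin{equation}\label{eq:stop}
3j\le F(y,t)\le3j+1\qquad\text{and}\qquad\bigl(t/r_j(y)\bigr)^\beta\lesssim g(y,t)^p .
\end{equation}
The Vitali covering lemma provides at most countably many such points $y_{ji}$, with $t_{ji}=t(y_{ji})$, for which the balls of centre $y_{ji}$ and radius $t_{ji}/(20K)$ are disjoint, while those of radius $t_{ji}/(4K)$ cover $\{F>3j+1\}$.

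Since $\beta-sp>-1$, averaging over the radius gives $R_{ji}\in[t_{ji}/(4K),t_{ji}/(2K)]$ such that the ball $B_{ji}=B_{R_{ji}}(y_{ji})$ satisfies
\[
\int_{B_{ji}}\bigl(R_{ji}-d(x,y_{ji})\bigr)^{\beta-sp}\,dx\lesssim t_{ji}^{m+\beta-sp}.
\]
We define the $1$-Lipschitz function
\[
\rho_j(x)=\sup_i\bigl(R_{ji}-d(x,y_{ji})\bigr)_+ ,
\]
so that $\Omega_j=\bigcup_iB_{ji}$. On $B_{ji}$, we have $r_j\ge r_j(y_{ji})-t_{ji}/2\ge r_j(y_{ji})/2\ge R_{ji}$. Therefore $\rho_j\le r_j$, and (i) holds. As $\beta<sp$, we also obtain from~\eqref{eq:stop} that
\begin{equation}\label{eq:balls}
\sum_{j\ge1}\int_{\Omega_j}\rho_j^{\beta-sp}r_j^{-\beta}
\lesssim\sum_{j,i}t_{ji}^{m-sp}\Bigl(\frac{t_{ji}}{r_j(y_{ji})}\Bigr)^\beta
\lesssim\sum_{j,i}t_{ji}^{m-sp}g(y_{ji},t_{ji})^p .
\end{equation}

\emph{Step 4: Summation.}
The right-hand side of~\eqref{eq:balls} equals
\[
\int_\M\int_\M|u(y)-u(z)|^p\sum_{(j,i)\,:\ y,z\in B_{3t_{ji}}(y_{ji})}t_{ji}^{-m-sp}\,dy\,dz .
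\]
Fix $y$, $z$, and an integer $k\ge0$, and consider the terms of the inner sum with $2^{-k-1}<t_{ji}\le2^{-k}$. By~\eqref{eq:F}, they satisfy $|F(y_{ji},t_{ji})-F(y,2^{-k})|\le4K$. In view of~\eqref{eq:stop}, only a bounded number of values of $j$ occur. For each of them, the disjointness of the Vitali balls leaves a bounded number of values of $i$. Since moreover $t_{ji}\ge d(y,z)/6$, summing over $k$ bounds the inner sum by $Cd(y,z)^{-m-sp}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Write $\hat y=y/|y|$, and recall that $|\hat y-\hat y'|\le2|y-y'|/|y|$. Let $b=(\hat y+\hat z)/|\hat y+\hat z|$. The point $|y||z|(\hat y+\hat z)/(|y|+|z|)$ lies on $[y,z]$, so that $\dist(0,[y,z])\le\min\{|y|,|z|\}\,|\hat y+\hat z|$. It follows that
\[
|\hat y-\hat y'|+|\hat z-\hat z'|+|b-b'|\lesssim\frac{|y-y'|+|z-z'|}{\dist(0,[y,z])}.
\]
Consider the piecewise affine path passing through $\hat y$, $b$, $\hat z$ at the times $0$, $1/2$, $1$. Since $\hat y\cdot b\ge0$ and $\hat z\cdot b\ge0$, it stays at distance at least $1/\sqrt2$ from the origin. We define $\Gamma(y,z,\cdot)$ as its radial projection.
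\end{proof}

\section{The case of a general target}\label{sec:general}

Applying Proposition~\ref{prop:sphere} face by face gives a fractional counterpart of the deformation theorem of Federer and Fleming~\cite{FF}.

\begin{theorem}\label{thm:def}
Let $2\le\ell\le\nu$, $0<s<1$, and $sp<\ell$, and fix a cubical grid in $\R^\nu$. For every $u\in W^{s,p}(\M;\R^\nu)$, there exists a map $w$ with values in the $(\ell-1)$-skeleton of the grid such that $w(x)$ belongs to every closed cube of the grid containing $u(x)$, and $\E(w)\le C\E(u)$. The constant $C$ depends only on $s$, $p$, $\nu$, and $\M$.
\end{theorem}

\begin{proof}
By scaling, we may work with the unit grid; let $\K^n$ be its $n$-skeleton. Arguing by downward induction, it suffices to push a map $u$ with values in $\K^n$, $n\ge\ell$, into $\K^{n-1}$. We use the following remark: if $y$ belongs to an $n$-face $S$, then every $y'\in\K^n$ with $|y-y'|<\dist(y,\partial S)$ lies in the relative interior of $S$. Indeed, $n$ of the coordinates of $y'$ are not integers, so the others are integers and agree with those of $y$.

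Let $c_S$ be the centre of $S$. Let $\zeta_S$ and $\zeta_S'$ be uniformly Lipschitz cutoff functions, with $\zeta_S=1$ on $B_{1/4}(c_S)$, $\zeta_S=0$ outside $B_{1/2}(c_S)$, $\zeta'_S=1$ on $B_{1/8}(c_S)$, and $\zeta'_S=0$ outside $B_{1/4}(c_S)$. By the remark, the map $u_S=8\zeta_S(u)(u-c_S)$ takes its values in the $n$-dimensional linear space parallel to $S$, and each pair $(x,y)$ sees at most two faces. Hence
\[
\sum_S\bigl(\E(u_S)+\E(\zeta_S'(u))\bigr)\lesssim\E(u).
\]
Let $v_S$ be the $\bS^{n-1}$-valued map associated with $u_S$ by Proposition~\ref{prop:sphere}, and set
\[
u'=u+\frac18\sum_S\zeta'_S(u)\Bigl(v_S-\frac{u_S}{\max\{1,|u_S|\}}\Bigr).
\]
By~\eqref{eq:sum}, $\E(u')\lesssim\E(u)$. The difference in parentheses vanishes where $1/8\le|u-c_S|\le1/4$. Thus $u'=c_S+v_S/8$ where $|u-c_S|<1/8$, and $u'=u$ outside these sets. In particular, $u'$ takes its values in $\K^n\setminus\bigcup_SB_{1/8}(c_S)$.

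Let $\Phi$ be the retraction of this set onto $\K^{n-1}$ that is radial in each face. It is Lipschitz on each face, and $|\Phi(y)-y|\lesssim\dist(y,\partial S)$ on $S$. By the remark, it is globally Lipschitz. The map $\Phi\circ u'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centre}]
We first prove the following claim: given $\varepsilon,R>0$, there exist $c,C>0$ such that every $u\in W^{s,p}(\M;\R^\nu)$ with $|u|\le R$ admits a map $w$ with
\begin{equation}\label{eq:claim}
|w-u|\le\varepsilon,\qquad\dist(w,\Sigma)\ge c,\qquad\E(w)\le C\E(u).
\end{equation}

\emph{Step 1: The claim when $sp<\ell$.}
Take a grid whose cubes have diameter $\varepsilon$. Since $(\ell-1)+(\nu-\ell)<\nu$, almost every translate of its $(\ell-1)$-skeleton misses $\Sigma$. Fix such a translate. Its intersection with $\{|y|\le R+\varepsilon\}$ is at positive distance from $\Sigma$, and~\eqref{eq:claim} follows from Theorem~\ref{thm:def}.

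\emph{Step 2: The claim when $m<\ell\le sp$.}
Here $u$ is continuous. If $\diam u(\M)\le\varepsilon/2$, then~\eqref{eq:tube} allows us to take $w$ constant. Otherwise,
\[
r(x)=\sup\{t>0:\diam u(B_t(x))\le\varepsilon/2\}
\]
defines a $1$-Lipschitz function with values in $(0,1]$. Fix $m/s<q<p$. The means of $u$ on $B_h(z)$ and $B_{2h}(z)$ differ by at most $Ch^{s-m/q}\|G_u\|_{L^q(B_h(z))}$. Summing over dyadic values of $h$, as in the proof of Morrey's inequality, we find
\[
\varepsilon/2\le\diam u(B_{2r(x)}(x))\lesssim r(x)^s\,\mathrm M(G_u^q)(x)^{1/q},
\]
where $\mathrm M$ is the Hardy--Littlewood maximal operator. As $\mathrm M$ is bounded on $L^{p/q}$,
\begin{equation}\label{eq:r}
\int_\M r^{-sp}\lesssim\E(u).
\end{equation}
The map $w^0(x)=U(x,r(x)/2)$ satisfies $|w^0-u|\le\varepsilon/2$. By~\eqref{eq:graph}, it also satisfies the case $k=0$ of
\begin{equation}\label{eq:wk}
|w^k(x)-w^k(y)|\lesssim d(x,y)/r(x).
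\end{equation}

We move $w^0$ away from $\Sigma$ in a bounded number of stages, a device familiar from quantitative transversality~\cite{Do}. By the Vitali lemma, we can cover $\M$ by balls $B_i=B_{r(x_i)/4}(x_i)$ such that the balls $\frac15B_i$ are disjoint. Since $r\simeq r(x_i)$ on $2B_i$, each $2B_i$ meets a bounded number of the others. Hence the indices split into a bounded number of classes $I_1,\dots,I_J$, in each of which the balls $2B_i$ are disjoint. Let $0\le\varphi_i\le1$ be $4/r(x_i)$-Lipschitz, equal to $1$ on $B_i$ and to $0$ outside $2B_i$.

Set $\eta_0=\varepsilon$, and assume that $w^{k-1}$ and $\eta_{k-1}$ have been constructed. By~\eqref{eq:wk}, for $\eta\le1$, the set $w^{k-1}(B_i)$ is covered by $C\eta^{-m}$ balls of radius $\eta$. By~\eqref{eq:tube}, the vectors $|b|\le\varepsilon$ for which $w^{k-1}(B_i)-b$ comes within distance $\eta$ of $\Sigma$ form a set of measure at most $C\eta^{\ell-m}$. As $m<\ell$, there exist $0<\eta_k\le\eta_{k-1}/4$, independent of $u$, and vectors $|b_i|\le\eta_{k-1}/4$ such that
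\[
w^k=w^{k-1}-\sum_{i\in I_k}\varphi_ib_i
\]
is at distance at least $\eta_k$ from $\Sigma$ on $B_i$ for each $i\in I_k$. This map still satisfies~\eqref{eq:wk}. The stages after the $k$-th move it by at most $\eta_k/3$ in total. Thus $w=w^J$ satisfies $|w-u|\le\varepsilon$ and $\dist(w,\Sigma)\ge2\eta_J/3$. Finally, $\E(w)\lesssim\E(u)$ by~\eqref{eq:wk}, \eqref{eq:lip}, and~\eqref{eq:r}.

\emph{Step 3: Localization.}
Let $\chi_1,\chi_2\colon\R^\nu\to[0,1]$ be smooth functions such that $\chi_1=1$ where $\dist(\cdot,\Sigma)\le\alpha/2$, $\chi_2=1$ where $\chi_1\ne0$, and $\chi_2=0$ where $\dist(\cdot,\Sigma)\ge\alpha$. The maps $\tilde u=\chi_2(u)u$ and $\chi_1(u)$ are Lipschitz functions of the bounded map $u$, and they vanish outside $A$. Hence
\[
\E(\tilde u)+\E(\chi_1(u))\lesssim\int_AG_u^p .
\]
Let $w$ be given by~\eqref{eq:claim} for $\tilde u$ and $\varepsilon=\alpha/4$, and set $a=\chi_1(u)(\tilde u-w)$. Then $|a|\le\alpha/4$, $a=0$ outside $A$, and $\E(a)\lesssim\int_AG_u^p$. Where $\dist(u,\Sigma)\le\alpha/2$, we have $u-a=w$. Elsewhere, $\dist(u-a,\Sigma)\ge\alpha/4$. So $u-a$ takes its values in a fixed compact subset of $\R^\nu\setminus\Sigma$, on which $P$ is Lipschitz. The last estimate of the theorem follows.
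\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Assume (ii), and let $\ell=\max\{2,\min\{m,\lfloor sp\rfloor\}+1\}$. Then $\N$ is $(\ell-2)$-connected, and $sp<\ell$ or $m<\ell$. A closed manifold of dimension $n\ge1$ is not $n$-connected, so $\ell\le\dim\N+1\le\nu$. Let $P$ be an $\ell$-singular projection, and let $\alpha=\dist(\N,\Sigma)/2$.

Suppose first that $s<1$. Let $T$ be the nearest point projection onto a closed ball containing $\N$ in its interior. Apply Theorem~\ref{thm:centre} to $T\circ u$, and set $v=P\circ(T\circ u-a)$. Where $u$ is close enough to $\N$, we have $v=P\circ u$. Everywhere, $|v-u|\le\dist(u,\N)+\diam\N$. This gives the first inequality in~\eqref{eq:main}. Since $v-u$ vanishes on $\{u\in\N\}$, $G_v\lesssim G_u+G_a$, and $A\subset\{u\notin\N\}$, we also have
\[
\E(v-u)\le2\int_{\{u\notin\N\}}G_{v-u}^p\lesssim\int_{\{u\notin\N\}}G_u^p+\E(a)\lesssim\int_{\{u\notin\N\}}G_u^p .
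\]

Suppose next that $s\ge1$. We use the fact that $W^{s,p}\cap L^\infty$ is stable under composition with smooth maps~\cite{BM,MS}. If $sp<\ell$, then~\cite[Theorem~1.2 and Proposition~2.4]{D} give a small constant $a$ such that $P\circ(u-a)\in W^{s,p}$ and $P(\cdot-a)$ restricts to a diffeomorphism $\Psi$ of $\N$. We take $v=\Psi^{-1}\circ P\circ(u-a)$. If $m<\ell\le sp$, then $u$ is continuous. A generic translate of a smooth approximation gives a smooth map $w$ that misses $\Sigma$ and satisfies $|w-u|\le\alpha/4$. With $\chi_1$ as above, we take $v=P\circ(u-\chi_1(u)(u-w))$.

Conversely, assume that $\pi_{k-1}(\N)$ is nontrivial for some $2\le k\le\min\{m,sp\}$. Let $f$ be as in~\eqref{eq:f}, and choose a smooth map $u$ with $u(x',x'')=f(x')$ on a coordinate cube $(0,1)^k\times(0,1)^{m-k}$. Suppose that $v$ is as in (i). If $s<1$, almost every slice $v(\cdot,x'')$ belongs to $W^{s,p}$. If $s\ge1$, almost every slice belongs to $W^{1,sp}$, by the Gagliardo--Nirenberg inequality. These slices equal $f$ on $\{|x'-z_0|>1/4\}$, which contradicts Lemma~\ref{lem:vmo}.
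\end{proof}

We now turn to the two applications.

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Linear trace theory gives an extension $\bar u\in W^{s+1/p,p}(\M;\R^\nu)$ of $u$, with the corresponding estimate. Since $(s+1/p)p-1=sp$, Theorem~\ref{thm:iff} applies to $\bar u$ in this space. It yields a map $v$ with the required bound. In collar coordinates $(x,t)$, the first inequality in~\eqref{eq:main} and the fact that $u(x)\in\N$ give
\[
|v(x,t)-u(x)|\lesssim|\bar u(x,t)-u(x)| .
\]
Hence $\frac1h\int_0^h\int_{\partial\M}|v(x,t)-u(x)|^p\,dx\,dt\to0$ as $h\to0$, and the trace of $v$ is $u$.
\end{proof}

To obtain~\eqref{eq:main} for a map $u\colon\R^m\to\R^\nu$ of finite energy, apply Theorem~\ref{thm:iff} on the balls $B_n\subset\R^m$. By scaling, the constant is independent of $n$. The resulting maps $v_n$ are bounded in $W^{s,p}_{\mathrm{loc}}$, so a subsequence converges almost everywhere. By Fatou's lemma, its limit satisfies~\eqref{eq:main}.

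\section{Projections by composition}

In this section we prove Theorem~\ref{thm:comp}, starting with its positive part.

\begin{proof}[Proof of Theorem~\ref{thm:comp}(a)]
Fix $\alpha>0$. The case $p<\ell$ is the known one~\cite{V}. There, $DP\in L^p_{\mathrm{loc}}(\R^\nu)$ and almost every translate of a segment misses $\Sigma$. Hence $\int_{|a|<\alpha}|P(y-a)-P(z-a)|^p\,da\lesssim|y-z|^p$ for bounded $y$ and $z$, and one concludes by Tonelli's theorem.

Assume now that $p\ge\ell$, $m<sp$, and $m\le s\ell$. Then $u$ is continuous. Cover $\M$ by at most $Ct^{-m}$ balls $B_i$ of radius $t$ such that the balls $3B_i$ have bounded overlap. Morrey's inequality reads $(\diam u(B_i))^p\lesssim t^{sp-m}\E(u,3B_i)$. By H\"older's inequality,
\[
\sum_i(\diam u(B_i))^\ell\lesssim t^{s\ell-m}\Bigl(\iint_{d(x,y)\le6t}\frac{|u(x)-u(y)|^p}{d(x,y)^{m+sp}}\,dx\,dy\Bigr)^{\ell/p},
\]
which tends to $0$ with $t$. By~\eqref{eq:tube}, the left-hand side controls the measure of the set of $|a|<\alpha$ for which $u(\M)-a$ meets $\Sigma$. So, for almost every $a$, the compact set $u(\M)-a$ misses $\Sigma$, and $P$ is Lipschitz on it.
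\end{proof}

For the negative part, we replace explicit computations on the projection by a compactness argument. Call $Q\colon\R^\nu\to\N$ \emph{admissible} if $|Q(y)-y|\le\iota$ on $\N$, and let $f$ be as in~\eqref{eq:f} with $k=\ell$. When $1/\delta$ is a positive integer, let $E_\delta$ be the set of edges $e=[c_e,c_e']$ of the grid of mesh $\delta$ in $[0,1]^\ell$, and define
\[
\omega(\delta)=\inf_{Q\text{ admissible}}\ \delta^{\ell-p}\sum_{e\in E_\delta}|Q(f(c_e'))-Q(f(c_e))|^p .
\]

\begin{lemma}\label{lem:omega}
If $p\ge\ell$, then $\omega(\delta)\to\infty$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Otherwise, the quantity under the infimum stays bounded for some $\delta_n\to0$ and some admissible $Q_n$. The piecewise multi-affine interpolants of the values of $Q_n\circ f$ at the vertices are then bounded in $W^{1,p}((0,1)^\ell)$. A subsequence converges in $L^p$ to some $q\in W^{1,p}$. The piecewise constant interpolants lie within $C\delta_n$ of them in $L^p$, and so have the same limit. Hence $q$ is $\N$-valued and $|q-f|\le\iota$ on $\{|z-z_0|>1/4\}$, which contradicts Lemma~\ref{lem:vmo}.
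\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(b)]
We have $p\ge\ell$, and either $m>s\ell$ or $m=sp=s\ell$. We first work on the cube $(0,1)^m$. As in~\cite[Section~4]{D}, the map will oscillate between many pairs of nearby values.

We say that $\theta\colon\R^m\to[0,1]$ \emph{has weight $\lambda$} in a ball $B$ if it vanishes outside $B$, if $\E(\theta,\R^m)\le C\lambda$, and if
\[
\E(q,B)\ge\lambda|q_1-q_0|^p
\]
for every measurable map $q$ equal to a constant $q_0$ on $B\cap\{\theta=0\}$ and to a constant $q_1$ on $\{\theta=1\}$. Here $C$ depends only on $m$, $s$, and $p$.

We shall construct numbers $\delta_n,\lambda_n>0$ such that
\begin{equation}\label{eq:series}
\sum_n\lambda_n\delta_n^{p-\ell}<\infty,\qquad\sum_n\lambda_n\delta_n^{p-\ell}\omega(\delta_n)=\infty,
\end{equation}
together with pairwise disjoint balls $B_{n,e}\subset(0,1)^m$ for $e\in E_{\delta_n}$, functions $\theta_{n,e}$ of weight $\lambda_n$ in $B_{n,e}$, and a map $h\in W^{s,p}((0,1)^m;\R^\ell)$ equal to $c_e$ on $B_{n,e}$. Given these, let
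\[
u_0=f\circ\Bigl(h+\sum_{n,e}\theta_{n,e}\,(c_e'-c_e)\Bigr).
\]
The set $E_\delta$ has at most $C\delta^{-\ell}$ elements. By~\eqref{eq:sum} and the first condition in~\eqref{eq:series}, $u_0$ is a bounded $W^{s,p}$ map. If $Q$ is admissible and $Q\circ u_0$ is measurable, then
\[
\E(Q\circ u_0)\ge\sum_n\lambda_n\sum_{e\in E_{\delta_n}}|Q(f(c_e'))-Q(f(c_e))|^p\ge\sum_n\lambda_n\delta_n^{p-\ell}\omega(\delta_n)=\infty .
\]

\emph{Case 1: $m>s\ell$.}
A ball of radius $\varrho$ carries a function of any weight $\lambda\ge\varrho^{m-sp}$. This is the clustering argument of~\cite{MVS} and~\cite[Lemma~4.1]{D}. Take a Lipschitz bump equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{1/2}$, and place rescaled copies of its restriction to $B_1$ on $k^m$ disjoint balls of radius comparable to $\varrho/k$. The energy of the sum, and the interaction between its level sets $0$ and $1$, are both comparable to $k^{sp}\varrho^{m-sp}$. It remains to choose $k$.

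Fix $s<\kappa<1$ with $\kappa\ell<m$. For a large integer $b$, the cube $[0,1]^m$ contains $b^\ell+1$ disjoint closed cubes of side $b^{-1/\kappa}$. Repeat this pattern inside the first $b^\ell$ cubes, and so on. In this way, we associate with each $b$-adic cube $I\subset[0,1]^\ell$ of side $b^{-k}$ a cube $C_I\subset[0,1]^m$ of side $b^{-k/\kappa}$, respecting inclusions, and each $C_I$ has one spare subcube. In that spare subcube we place, in a fixed pattern, disjoint closed balls of equal radius, one for each edge $e$ of $I$. We set $h=c_e$ on the ball associated with $e$.

Consider two distinct balls, associated with $I$ and $J$, and let $b^{-k}$ be the side of the last common ancestor of $I$ and $J$. The balls are at distance at least $cb^{-k/\kappa}$, while the values of $h$ on them differ by at most $\sqrt\ell\,b^{-k}$. So $h$ is $\kappa$-H\"older. It extends to a $\kappa$-H\"older map on $[0,1]^m$, which belongs to $W^{s,p}$ since $\kappa>s$.

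For $\delta=b^{-k}$, each $e\in E_\delta$ has received at least one ball, of radius $\varrho\simeq\delta^{1/\kappa}$, and
\[
\varrho^{m-sp}\delta^{p-\ell}\simeq\delta^{(m/\kappa-\ell)+p(1-s/\kappa)}\to0\qquad\text{as }\delta\to0 .
\]
By Lemma~\ref{lem:omega}, we can choose distinct powers $\delta_n$ of $1/b$ so small that $\omega(\delta_n)\ge2^n$ and that the weight $\lambda_n=2^{-n}\delta_n^{\ell-p}$ is available in the corresponding balls. Then~\eqref{eq:series} holds.

\emph{Case 2: $m=sp$ and $p=\ell$.}
For $0<t<1$, let $\mu_t>0$ be the infimum of $\E(\theta,B_2)$ over the functions equal to $1$ on $B_t$ and to $0$ outside $B_1$. Since $sp=m$ and $p>1$, points have zero capacity, that is, $\mu_t\to0$ as $t\to0$. An almost minimizer, truncated between $0$ and $1$, has weight $\mu_t$ in $B_2$; for the lower bound, consider the component of $q$ in the direction $q_1-q_0$. By scale invariance, every ball carries a function of weight $\mu_t$, equal to $1$ on a smaller ball.

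Choose $\lambda_n=\mu_{t_n}\le2^{-n}$, and then $\delta_n$ such that $\omega(\delta_n)\ge1/\lambda_n$. Then~\eqref{eq:series} holds. In pairwise disjoint auxiliary balls, take functions $\psi_{n,e}$ as above with summable energies, each equal to $1$ on a smaller ball $B_{n,e}$. By~\eqref{eq:sum}, the map $h=\sum_{n,e}\psi_{n,e}c_e$ is as required.

\emph{Conclusion.}
Placing $u_0$ on a coordinate cube of $\M$ and extending it to a bounded $W^{s,p}$ map proves the first assertion. Given $P$, there exists $\varepsilon>0$ such that $P(\cdot-a)$ is admissible for $|a|\le\varepsilon$, whatever values are assigned to it on $\Sigma+a$. Cover $\{|a|\le\alpha\}$ by finitely many balls $B_\varepsilon(a_i)$, with $a_1=0$. It suffices to take a bounded $u\in W^{s,p}(\M;\R^\nu)$ that agrees with the maps $u_0+a_i$ on coordinate cubes with disjoint closures.
\end{proof}

\end{document}
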